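\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal G}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\f}{\frac n2}

\numberwithin{equation}{section}

\title[The recursive formula for $Q$-curvature]
{A short proof of Juhl's recursive formula for $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Juhl's recursive formula for Branson's $Q$-curvatures from
an expansion in formal solutions of a second-order equation. The proof
uses neither residue families nor combinatorial summation formulas.
\end{abstract}

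\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$. Graham,
Jenne, Mason and Sparling \cite{GJMS} attached to $g$ the conformally
covariant operators
$$
P_{2N}=\Delta_g^N+\mbox{terms of lower order},
$$
where $\Delta_g=\operatorname{div}\operatorname{grad}$. They exist for
all $N\ge1$ if $n$ is odd, and for $2N\le n$ if $n$ is even. We call
these values of $N$ \emph{admissible}. For $2N\ne n$, Branson's
$Q$-curvature $Q_{2N}$ \cite{Br} is determined by
\begin{equation}\label{Q-def}
P_{2N}(1)=(-1)^N\left(\f-N\right)Q_{2N}.
\end{equation}
The \emph{critical} $Q$-curvature $Q_n$ arises by continuation in the
dimension.

Juhl \cite{J-rec} proved a formula which computes $Q_{2N}$ from the
$Q$-curvatures and GJMS-operators of smaller order and from the volume
form of a Poincar\'e-Einstein metric. Our aim is to give a short and
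elementary proof of it. The statement involves two pieces of notation.

The first concerns compositions, that is, finite sequences
$I=(I_1,\dots,I_p)$ of positive integers. We write
$|I|=I_1+\dots+I_p$ and $P_{2I}=P_{2I_1}\circ\dots\circ P_{2I_p}$, and
we put
\begin{equation}\label{m}
c_N=\frac1{N!\,(N-1)!},\qquad
m_I=\frac{(-1)^{p-1}}{c_{|I|}}\,
\frac{c_{I_1}\cdots c_{I_p}}{(I_1+I_2)\cdots(I_{p-1}+I_p)}.
\end{equation}
In particular, $m_{(N)}=1$. In a composition $(J,a)$ with last entry
$a\ge1$, the part $J$ may be empty, and then $P_{2J}$ is the identity.
Juhl's generating function is
$$
\G(s)=1+\sum_{N\ \mathrm{admissible}}c_N\,s^N
\sum_{a+|J|=N}m_{(J,a)}(-1)^aP_{2J}(Q_{2a}).
$$

The second concerns the Poincar\'e-Einstein metric
$$
g_+=r^{-2}(dr^2+g_r),\qquad g_r=g+r^2g_{(2)}+r^4g_{(4)}+\cdots
$$
of $g$ (see \cite{FG-book}). For odd $n$, the equation
$\operatorname{Ric}(g_+)+ng_+=0$ fixes all $g_{(2j)}$. For even $n$,
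its asymptotic version fixes $g_{(2)},\dots,g_{(n-2)}$ and
$\tr_g g_{(n)}$, and we let $g_r$ be any smooth even family with these
data.\footnote{One may also include a term
$r^n\log r\,\bar g_{(n)}$ in $g_r$. It is trace-free and does not
affect $v(r)$ up to order $r^n$.} Let
$$
v(r)=vol(g_r)/vol(g),\qquad \sqrt{v(r)}=1+w_2r^2+w_4r^4+\cdots.
$$
For admissible $N$, the function $w_{2N}$ depends only on $g$.

\begin{thm}[Juhl \cite{J-rec}]\label{main}
For every Riemannian manifold of dimension $n\ge3$, the identity
$$
\G\left(\frac{r^2}4\right)=\sqrt{v(r)}
$$
holds to all orders in $r$ if $n$ is odd, and up to and including order
$r^n$ if $n$ is even. Equivalently, for all admissible $N$,
\begin{equation}\label{rec}
\sum_{a+|J|=N}m_{(J,a)}(-1)^aP_{2J}(Q_{2a})=2^{2N}N!\,(N-1)!\,w_{2N}.
\end{equation}
\end{thm}

The term $a=N$ on the left of \eqref{rec} is $(-1)^NQ_{2N}$, so that
\eqref{rec} is indeed a recursion. It starts with
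\begin{align}
Q_2&=-4w_2,\notag\\
Q_4&=-P_2(Q_2)+32w_4,\label{low}\\
Q_6&=-2P_2(Q_4)+2P_4(Q_2)-3P_2^2(Q_2)-768w_6.\notag
\end{align}

We comment on the earlier proofs. The formula was conjectured in
\cite{J-power}. Its proof in \cite{J-rec} combines the factorization
identities of residue families, two further theorems on $Q$-curvature
polynomials (on their leading coefficient and on their vanishing at
$0$), and an interpolation problem which is solved with Stirling
numbers. Fefferman and Graham \cite{FG-J} removed the residue families
by working with the ambient Laplacian. They first establish Juhl's
\emph{explicit} formulas \cite{J-expl} by means of a nontrivial
combinatorial identity \cite[Section 3]{FG-J}. Then they invert these
formulas with the help of a summation lemma of Krattenthaler
\cite[Section 4]{FG-J}. Another derivation of the explicit formula for
$P_{2N}$, based on hypergeometric summation, is given in \cite{CY}.

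Our starting point is that of \cite[Section 2]{FG-J}. We owe to that
paper the conjugation of the ambient Laplacian by $\sqrt v$, the
resulting operators $L_\nu$, and the expressions for $P_{2N}$ and
$Q_{2N}$ in terms of them; we rederive these below. The new part is
Section \ref{series}, which replaces both combinatorial arguments and
bypasses the explicit formulas. We expand power series in $s=r^2/4$ with
respect to certain formal solutions $s^aF_a(s)$. For $\sqrt v$ and for
the series $F_j$ themselves, the expansions read
$$
\sqrt v=1+\sum_{a\ge1}(-1)^ac_as^aF_a(Q_{2a}),\qquad
F_j=1-\sum_{k\ge1}\frac{c_ks^k}{j+k}F_kP_{2k}.
$$
Repeated insertion of the second identity into the first gives
\eqref{rec}, and it explains the denominators in \eqref{m}. The second
identity is an operator version of a relation from Gasymov's inverse
spectral theory \cite{Ga}, which suggested the argument (see Remark
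\ref{credit}).

The only results that we quote are the ambient descriptions
\eqref{P-amb} of $P_{2N}$ and \eqref{Q-amb} of $Q_n$. The first is the
definition of the GJMS-operators, and the second serves only to
identify the critical $Q$-curvature. The signature of $g$ plays no
role.

Section \ref{series} contains an algebraic inversion formula. In
Section \ref{curv}, we apply it to $\sqrt v$ and obtain Theorem
\ref{main}. Section \ref{op}, which is not needed for the proof, shows
that the same formula also contains Juhl's recursion for the
GJMS-operators.

\section{The series $F_j(s)$}\label{series}

This section is purely algebraic. Let $V$ be a real vector space, and
let $H(s)=H_0+H_1s+\cdots$ be any formal power series with coefficients
in $\End(V)$. We identify $V$ with the constant series in $V[[s]]$, and
a prime denotes $d/ds$. For $\nu\in\mathbb R$, we consider the operator
\begin{equation}\label{L}
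L_\nu u=su''+(1-\nu)u'+H(s)u
\end{equation}
on $V[[s]]$. Direct differentiation gives
\begin{align}
L_\nu\big(s^kf+O(s^{k+1})\big)&=k(k-\nu)s^{k-1}f+O(s^k),
\qquad k\ge1,\ f\in V,\label{lead}\\
L_\nu(su)&=sL_{\nu-2}u+(1-\nu)u,\label{comm}\\
L_j(s^ju)&=s^jL_{-j}u,\qquad j\ge1.\label{flip}
\end{align}
For $N\ge1$, let $A_N=L_{2-N}L_{4-N}\cdots L_{N-2}$. This product has
$N-1$ factors, and $A_1$ is the identity. We define linear maps
$P_{2N}\colon V\to V$ and $S_N\colon V[[s]]\to V$ by
\begin{equation}\label{PS}
P_{2N}f=(A_NL_Nf)(0),\qquad S_N(u)=(A_Nu')(0).
\end{equation}
In Section \ref{curv}, the $P_{2N}$ will be the GJMS-operators. The
following result recovers a series $u$ from $u(0)$ and the vectors
$S_a(u)$.

\begin{thm}\label{inv}
For every $u=u_0+u_1s+\cdots\in V[[s]]$ and every $N\ge1$,
$$
\sum_{a+|J|=N}m_{(J,a)}P_{2J}S_a(u)=N!\,(N-1)!\,u_N.
$$
\end{thm}

The proof rests on two properties of $S_N$.

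\begin{lemm}\label{lem}
Let $u\in V[[s]]$ and $N\ge1$.
\begin{itemize}
\item[(i)] If $u=s^Nf+O(s^{N+1})$ with $f\in V$, then $c_NS_N(u)=f$.
\item[(ii)] If $L_\nu u=0$, then $(\nu-N)S_N(u)=P_{2N}(u(0))$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) We have $u'=Ns^{N-1}f+O(s^N)$. Apply $L_{N-2i}$ for
$i=1,\dots,N-1$ in turn. By \eqref{lead} with $k=N-i$, the $i$-th step
lowers the leading exponent by one and multiplies its coefficient by
$i(N-i)$. Hence $S_N(u)=N\,(N-1)!^2f$.

(ii) As in \cite{GJMS}, we commute a factor $s$ through the product
$A_NL_N$. By \eqref{comm}, every $y\in V[[s]]$ satisfies
$$
A_NL_N(sy)=sL_{-N}A_Ny+\big((1-N)+(3-N)+\dots+(N-1)\big)A_Ny.
$$
The sum in parentheses is zero, so the left-hand side vanishes at $s=0$.
Writing $u=u(0)+sy$, we get $(A_NL_Nu)(0)=P_{2N}(u(0))$. Finally,
$L_Nu=L_\nu u+(\nu-N)u'=(\nu-N)u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
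Let $j\ge1$. Since $k(k+j)\ne0$ for $k\ge1$, \eqref{lead} shows that
the equation $L_{-j}y=0$ can be solved uniquely, order by order, with
any prescribed value $y(0)=f$. We write the solution as $F_jf$, where
$F_j=1+O(s)$ is a series with coefficients in $\End(V)$. By
\eqref{flip}, the series $s^jF_jf$ is annihilated by $L_j$, and it
vanishes at $s=0$. Thus Lemma \ref{lem} gives
\begin{equation}\label{dual}
c_NS_N(s^jF_jf)=\delta_{jN}f;
\end{equation}
use (i) for $j=N$ and (ii) for $j\ne N$.

As $s^jF_jf=s^jf+O(s^{j+1})$, every $u\in V[[s]]$ can be written as
$u=u(0)+\sum_{j\ge1}s^jF_jf_j$ with $f_j\in V$. The map $S_N$ kills
constants and, by (i), all series which are $O(s^{N+1})$. So it may be
applied term by term, and \eqref{dual} yields $f_N=c_NS_N(u)$.
Therefore
\begin{equation}\label{expand}
u=u(0)+\sum_{a\ge1}c_as^aF_aS_a(u).
\end{equation}

Now we expand $F_jf$ itself. By (ii) with $\nu=-j$, we have
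$S_k(F_jf)=-P_{2k}f/(j+k)$. Hence \eqref{expand} becomes
\begin{equation}\label{F-rec}
F_j=1-\sum_{k\ge1}\frac{c_ks^k}{j+k}\,F_kP_{2k}.
\end{equation}
We substitute \eqref{F-rec} into its own right-hand side repeatedly.
Each substitution raises the order in $s$ of the remainder, and we
obtain
$$
F_a=1+\sum_{p\ge1}\ \sum_{J=(J_1,\dots,J_p)}
\frac{(-1)^p\,c_{J_1}\cdots c_{J_p}}
{(J_1+J_2)\cdots(J_{p-1}+J_p)(J_p+a)}\,s^{|J|}P_{2J}.
$$
By the definition \eqref{m}, this says that
$$
c_as^aF_a=\sum_Jc_{a+|J|}\,m_{(J,a)}\,s^{a+|J|}P_{2J},
$$
where the empty composition is included. Insert this into
\eqref{expand} and compare the coefficients of $s^N$.
\end{proof}

\begin{rem}\label{credit}
For scalar $H$, the substitution $s=e^{ix}$, $y=s^{-\nu/2}u$ turns
$L_\nu u=0$ into $-y_{xx}+qy=(\nu/2)^2y$ with
$q=\sum_{k\ge1}H_{k-1}e^{ikx}$. Gasymov \cite{Ga} showed that the
normalized solution of this equation has a partial fraction expansion
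in the spectral parameter, and that its residues are multiples of the
solutions for the opposite parameter (see also the summary in
\cite[Section 1]{Ve}). In the scalar case, \eqref{F-rec} is the
combination of these two facts. For Poincar\'e-Einstein metrics, the
corresponding relation for the residues occurs in
\cite[Section 3]{GZ}, and a related partial fraction formula is stated
in \cite[Remark 2.1]{J-rec}. None of these results is used above.
\end{rem}

\section{The recursion for $Q$-curvature}\label{curv}

We first recall the ambient description of $P_{2N}$ and $Q_n$. Put
$$
s=r^2/4,\qquad h_s=g_r,\qquad W(s)=\sqrt{v(r)}=1+\sum_{N\ge1}2^{2N}w_{2N}s^N.
$$
The ambient metric which corresponds to $g_+$ is
$$
\tilde g=-4s\,dt^2-4t\,dt\,ds+t^2h_s,\qquad t>0;
$$
this is the normal form of \cite{FG-book} with $\rho=-2s$. Let $\tD$
be its Laplacian. For admissible $N$, the GJMS-operators are defined in
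\cite{GJMS} by
\begin{equation}\label{P-amb}
P_{2N}f=\tD^N\big(t^{N-\f}\tilde f\big)\big|_{s=0,\,t=1},
\end{equation}
where $\tilde f$ is any $t$-independent extension of $f\in C^\infty(M)$.
For even $n$, Fefferman and Hirachi \cite{FH} showed that Branson's
critical $Q$-curvature is given by
\begin{equation}\label{Q-amb}
(-1)^{\f}Q_n=-\tD^{\f}(\log t)\big|_{s=0,\,t=1}.
\end{equation}
Both formulas are stated with the present signs in
\cite[Sections 1 and 2]{FG-J}.

\begin{proof}[Proof of Theorem \ref{main}]
The inverse of $\tilde g$ has the components $\tilde g^{tt}=0$,
$\tilde g^{ts}=-1/(2t)$, $\tilde g^{ss}=s/t^2$ and $t^{-2}h_s^{-1}$.
Its volume density is $2t^{n+1}W^2\,dt\,ds\,vol(g)$. Hence, for
$\varphi$ independent of $t$ and $\nu=\gamma+\f$,
\begin{equation}\label{lap}
\tD(t^\gamma\varphi)=t^{\gamma-2}\left[s\varphi''
+\Big(1-\nu+2s\frac{W'}W\Big)\varphi'
-\gamma\frac{W'}W\varphi+\Delta_{h_s}\varphi\right].
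\end{equation}
With $\varphi=u/W$, this takes the form
\begin{equation}\label{conj}
\tD\big(t^{\nu-\f}u/W\big)=t^{\nu-2-\f}\,(L_\nu u)/W,
\end{equation}
where $L_\nu$ is the operator \eqref{L} for
\begin{equation}\label{H}
H(s)u=W\Delta_{h_s}(u/W)-\frac{sW''+(1-\f)W'}{W}\,u.
\end{equation}
Note that $H$ does not depend on $\nu$. We pass to Taylor series in $s$
and use Section \ref{series} with $V=C^\infty(M)$. Take $\tilde f=f/W$
in \eqref{P-amb} and iterate \eqref{conj}. Since $W(0)=1$, it follows
that for admissible $N$ the operators $P_{2N}$ in \eqref{PS} are the
GJMS-operators.

We claim that
\begin{equation}\label{SW}
S_N(W)=(-1)^NQ_{2N}\qquad\mbox{for all admissible $N$}.
\end{equation}
Indeed, \eqref{H} shows that $L_{n/2}W=0$. Thus
$(\f-N)S_N(W)=P_{2N}(1)$ by Lemma \ref{lem}(ii), and \eqref{Q-def}
proves the claim for $2N\ne n$. For $2N=n$, we set $\varphi=1$ in
\eqref{lap} and differentiate at $\gamma=0$. This gives
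$\tD(\log t)=-t^{-2}W'/W$. Then \eqref{Q-amb} and \eqref{conj} imply
$$
(-1)^NQ_{2N}=\tD^{N-1}\big(t^{-2}W'/W\big)\big|_{s=0,\,t=1}
=(A_NW')(0)=S_N(W).
$$

Finally, let $N$ be admissible and apply Theorem \ref{inv} to $u=W$.
All indices which occur are at most $N$, and so they are admissible.
In view of \eqref{SW} and $u_N=2^{2N}w_{2N}$, the result is
\eqref{rec}.
\end{proof}

\begin{ex}
By \eqref{F-rec},
$$
F_1=1-\tfrac12P_2\,s+\big(\tfrac14P_2^2-\tfrac16P_4\big)s^2+\cdots,
\qquad F_2=1-\tfrac13P_2\,s+\cdots.
$$
The coefficients of $s$, $s^2$ and $s^3$ in
$$
W=1-sF_1(Q_2)+\tfrac12s^2F_2(Q_4)-\tfrac1{12}s^3F_3(Q_6)+\cdots
$$
give the three formulas \eqref{low}.
\end{ex}

\section{The recursion for GJMS-operators}\label{op}

A second choice of $u$ in Theorem \ref{inv} gives the companion of
Theorem \ref{main} for the operators. It was conjectured in
\cite{J-power} and proved in \cite{J-expl} and \cite{FG-J}.

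\begin{corr}[\cite{J-expl}]\label{op-rec}
Let $H(s)=\sum_{k\ge0}H_ks^k$ be given by \eqref{H}. Then, for all
admissible $N$,
$$
\sum_{|I|=N}m_IP_{2I}=(N-1)!^2H_{N-1}.
$$
In particular, the left-hand side has order at most two.
\end{corr}

\begin{proof}
For $f\in C^\infty(M)$, let $u=\sum_{k\ge1}s^kH_{k-1}f/k$. Then
$u'=H(s)f=L_af$ for every $a$, so that $S_a(u)=P_{2a}f$ by \eqref{PS}.
Now use Theorem \ref{inv}.
\end{proof}

\begin{ex}
On the round sphere, $h_s=(1-s)^2g$ and $W=(1-s)^{n/2}$. Hence
\eqref{H} gives $H(s)=(1-s)^{-2}P_2$, where
$P_2=\Delta_g-\f(\f-1)$. Corollary \ref{op-rec} becomes the summation
formula
$$
\sum_{|I|=N}m_IP_{2I}=N!\,(N-1)!\,P_2
$$
of \cite{J-power}.
\end{ex}

\begin{thebibliography}{GJMS}

\bibitem[Br]{Br} T.~Branson, \emph{Sharp inequalities, the functional
determinant, and the complementary series}, Trans. Amer. Math. Soc.
\textbf{347} (1995), 3671--3742.

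\bibitem[CY]{CY} S.~Chern and Z.~Yan, \emph{Juhl type formulas for
curved Ovsienko--Redou operators}, arXiv:2407.12280.

\bibitem[FG1]{FG-book} C.~Fefferman and C.~R.~Graham, \emph{The Ambient
Metric}, Annals of Math. Studies 178, Princeton University Press, 2012.

\bibitem[FG2]{FG-J} C.~Fefferman and C.~R.~Graham, \emph{Juhl's
formulae for GJMS operators and $Q$-curvatures}, J. Amer. Math. Soc.
\textbf{26} (2013), 1191--1207. arXiv:1203.0360.

\bibitem[FH]{FH} C.~Fefferman and K.~Hirachi, \emph{Ambient metric
construction of $Q$-curvature in conformal and CR geometries}, Math.
Res. Lett. \textbf{10} (2003), 819--831.

\bibitem[Ga]{Ga} M.~G.~Gasymov, \emph{Spectral analysis of a class of
second-order non-self-adjoint differential operators}, Funct. Anal.
Appl. \textbf{14} (1980), 11--15.

\bibitem[GJMS]{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and
G.~A.~J.~Sparling, \emph{Conformally invariant powers of the Laplacian.
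I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem[GZ]{GZ} C.~R.~Graham and M.~Zworski, \emph{Scattering matrix
in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem[J1]{J-power} A.~Juhl, \emph{On conformally covariant powers of
the Laplacian}, arXiv:0905.3992.

\bibitem[J2]{J-rec} A.~Juhl, \emph{On the recursive structure of
Branson's $Q$-curvature}, arXiv:1004.1784.

\bibitem[J3]{J-expl} A.~Juhl, \emph{Explicit formulas for
GJMS-operators and $Q$-curvatures}, Geom. Funct. Anal. \textbf{23}
(2013), 1278--1370.

\bibitem[Ve]{Ve} O.~A.~Veliev, \emph{Spectral problems of a class of
non-self-adjoint one-dimensional Schr\"odinger operators},
arXiv:1204.3613.

\end{thebibliography}

\end{document}
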